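# Consensus and the phase transition in the evolving voter model on sparse random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the evolving voter model, an agent who disagrees with a neighbour either adopts the neighbour's opinion or rewires the edge. Durrett et al. conjectured that on sparse random graphs the model has a fast and a slow phase. They also conjectured that in the slow phase the final minority is negligible if edges are rewired to like-minded agents, and macroscopic if they are rewired at random. We prove that both phases exist, and that this dichotomy occurs, for every sufficiently large constant mean degree. The proofs also cover dense graphs, where they settle the rewire-to-same problem left open by Basu and Sly.

## 1. Introduction

Lücke, Heitzig, Koltai, Molkenthin and Winkelmann [9] derive large population limits for opinion shares on static random graphs of diverging degree, over bounded times. They close by asking about networks that coevolve with the opinions, such as the adaptive voter model of Holme and Newman [8]. We study its standard two-opinion version [6], at bounded degree and up to absorption.

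### The model

A state is a loopless multigraph on $n$ vertices with opinions $\sigma_x\in\{0,1\}$. An edge is *discordant* if its endpoints disagree. In each *step* we choose a uniform discordant edge with a uniform orientation $(x,y)$.

- With probability $q=1-\alpha$, the vertex $x$ *flips* to the opinion of $y$.
- With probability $\alpha$, the edge is *rewired* from $xy$ to $xz$. We call $x$ the *root* and $z$ the *target*, and say that $y$ *loses* the edge and $z$ *receives* it.

In **rewire-to-random**, $z$ is uniform among the vertices other than $x$. In **rewire-to-same**, it is uniform among the other vertices with the opinion of $x$. The process is *absorbed* when no edge is discordant. As in [5], parallel edges are allowed, and rewire-to-same also stops if an opinion has only one holder.

Let $N_1$ be the number of 1's and $N_*=\min(N_1,n-N_1)$. Let $\tau$ be the total number of steps and $\rho$ the final value of $N_*/n$.

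We start from $G(n,d/n)$ with independent Bernoulli($u$) opinions, where $u\in(0,1/2]$ is fixed. The parameters may depend on $n$, subject to
$$\liminf d>1,\qquad \liminf\alpha>0,\qquad (1-\alpha)d\to\nu\in(0,\infty).$$
This includes the sparse model, with $d>1$ and $\alpha\in(0,1)$ fixed. It also includes the dense model of [5], with $d=n/2$ and $1-\alpha=2\nu/n$.

### Previous results

From simulations and approximations, Durrett et al. [6] conjectured the following for sparse graphs. For large $\alpha$, absorption takes $O(n)$ steps and $\rho\approx u$. For smaller $\alpha$ it takes order $n^2$ steps. In this slow phase $\rho$ is bounded away from $0$ for rewire-to-random, while $\rho\approx0$ for rewire-to-same.

Basu and Sly [5] proved that both phases exist on $G(n,1/2)$, and that $\rho$ is bounded away from $0$ there for rewire-to-random. They explicitly left the rewire-to-same conjecture open. Basak, Durrett and Zhang [4] extended the fast phase and the lower bound on $\rho$ to rewire-to-random with degree $n^a$, but not the slow phase. Later rigorous work treats other models on dense graphs [1, 3, 7], or rewiring that ignores the opinions [2].

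To my knowledge, the slow phase was not known for any $d=o(n)$, and the rewire-to-same conjecture was open at every density.

### New results

"Whp" means with probability tending to 1.

**Theorem 1 (rewire-to-same).** Suppose $\alpha^2(1-\alpha)d\ge 2\cdot10^7$. Then $\rho\to0$ in probability. Moreover, the share $N_1/n$ at step $\lfloor tn^2/q\rfloor$ converges in law, as a process in $t$, to Brownian motion started at $u$ and absorbed at $\{0,1\}$. The variable $q\tau/n^2$ converges in law to its absorption time.

**Theorem 2 (two phases).** For both variants:

1. There are $c(u),C(u)>0$ such that if $\nu<c(u)$, then $\tau\le C(u)dn$ whp and $\rho\to u$ in probability.
2. For every $\varepsilon\in(0,u)$ there is $\nu_0(\varepsilon)$ such that if $\nu>\nu_0(\varepsilon)$, then whp $N_*$ falls to $\varepsilon n$ before absorption. In particular, $q\tau/n^2$ is bounded away from $0$ and $\infty$ in probability.

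**Theorem 3 (rewire-to-random).** There is $c>0$, depending on $u$, $\nu$ and $\liminf\alpha$, such that $\rho\ge c$ whp.

Thus, for large fixed $d$, the process is fast for $\alpha>1-c/d$ and slow for all $0<\alpha<1-C/d$. The conjectured dichotomy holds throughout $C/\sqrt d\le\alpha\le1-C/d$.

Theorems 1 and 2(2) are the main contributions. Theorems 2(1) and 3 extend results of [4, 5] and have short proofs. I do not prove that the transition is sharp. The results on the slow phase do not reach small degrees such as $d=4$, and Theorem 1 does not cover $\alpha<C/\sqrt d$.

### Method

Section 3 shows that old edges are continually renewed, so edges cannot accumulate on a small set. This holds however few edges are discordant, provided time is counted in rewirings. Section 4 combines this with a bootstrap between expansion and mixing, whose general plan comes from [5].

For Theorem 1 we make no attempt to keep the graph well connected. We show instead that absorbing states are repelling. Near absorption, a vertex that flips and flips back has meanwhile acquired edges to the other camp, and these may make it flip again. This makes the spread of first flips a supercritical epidemic, which cannot stop at a small linear size.

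## 2. Preliminaries

"W.o.p." means with probability $1-O(n^{-c})$ for every $c$. The number $m$ of edges is conserved, and w.o.p. equals $(1+o(1))dn/2$. Factors $1+o(1)$ will not matter, so we write $2m=dn$ and $\nu=qd$. Note that $d\ge\nu$. For a vertex set $B$, let $\operatorname{vol}(B)$ be the sum of its degrees.

We use continuous time, in which each oriented discordant edge *rings* at rate 1 and performs a step. Let $k_x$ be the number of discordant edges at $x$, and $D=\frac12\sum_xk_x$. Then:

> $x$ flips at rate $qk_x$, is a root at rate $\alpha k_x$, and loses an edge at rate $\alpha k_x$.

Observed at flips, $N_1$ is a simple symmetric random walk. So w.o.p. the process ends within $n^4$ steps and by time $n^5$. We may therefore take union bounds over all starting steps.

We use a standard Freedman-type inequality, in discrete or continuous time.

**Lemma 4.** Let $X$ be a running sum of adapted jumps of absolute value at most $b$, with compensator $\hat X$. Let $W$ be the compensator of the sum of the absolute values of the jumps. For $\delta\in(0,1]$ and $s>0$, with probability at least $1-2e^{-s}$, we have $|X-\hat X|\le\delta W+bs/\delta$ at all times.

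*Proof.* Since $e^x\le1+x+x^2$ for $|x|\le1$, the process $\exp(\lambda(X-\hat X)-\lambda^2bW)$ is a supermartingale for $\lambda=\pm\delta/b$. Apply the maximal inequality. ∎

For nonnegative jumps this gives
$$\tfrac12\hat X-2bs\le X\le\tfrac32\hat X+2bs.\tag{1}$$
Taking $s=n$ allows a union bound over all vertex sets. Taking $s=2\beta n\log(e/\beta)$ allows one over all sets of size at most $\beta n$.

Let $\zeta_\varepsilon$ be the first time at which $N_*\le\varepsilon n$. Before $\zeta_\varepsilon$, a given vertex is the target of a given rewiring with conditional probability at most $2/(\varepsilon n)$.

Consider a stretch of at most $R$ rewirings before $\zeta_\varepsilon$. Let $\operatorname{rec}(B)$ and $\operatorname{root}(B)$ count those with target in $B$ and with root in $B$, respectively. The set $B$ loses at most $\operatorname{vol}(B)+\operatorname{rec}(B)$ edges, where the volume is taken at the start of the stretch. So (1) gives, with probability $1-O(e^{-s})$,
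$$\begin{aligned}
\operatorname{rec}(B)&\le 3R|B|/(\varepsilon n)+2s,\\
\alpha\textstyle\int\sum_{x\in B}k_x\,dt&\le2(\operatorname{vol}(B)+\operatorname{rec}(B))+4s,\\
\operatorname{root}(B)&\le3(\operatorname{vol}(B)+\operatorname{rec}(B))+8s.
\end{aligned}\tag{2}$$

## 3. Edges are renewed

This section applies to both variants. We assume $\nu>1$. Constants $C$ depend only on $\varepsilon$.

The *age* of an edge is the number of rewirings in the whole graph since that edge was last rewired, or since the start if it never was.

**Proposition 5.** For every sufficiently large fixed $A$, w.o.p. at all times before $\zeta_\varepsilon$ at most $CA^{-1/5}m$ edges have age at least $Am$.

*Proof.* Let $\ell\le n^3$ be a power of two. Write $\ell=\Lambda^5d$ and $M=\ell/\Lambda$, and assume that $\Lambda$ exceeds a large constant. We show that at most $Cm/\Lambda$ edges have age in $[\ell n,2\ell n)$. Summing over $\ell$ then gives the result.

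Fix a window $I$ of $\ell n$ consecutive rewirings. Let $O$ be the set of edges of age less than $\ell n$ at its start. We must bound the number of *survivors*, meaning the edges of $O$ not rewired during $I$.

**Step 1: most vertices have moderate degree and are active.** Let $H$ be the set of vertices $x$ whose degree exceeds $M$ at some time in $I$, or for which $\alpha\int_Ik_x\le\ell/16$. We claim that
$$|H|\le Cn/\Lambda^3.\tag{3}$$

Split $I$ into $\lceil24\Lambda/\varepsilon\rceil$ blocks with nearly equal numbers of rewirings. At the start of a block, at most $4m/M$ vertices have degree at least $M/2$. By (2) with $s=n$, every set $B$ receives at most $M|B|/4+2n$ edges during the block. So at most $8n/M$ vertices receive $M/2$ or more. In total, at most $C\Lambda m/M\le Cn/\Lambda^3$ vertices ever have degree above $M$.

Let $B$ be the rest of $H$. By (1), it loses at most $3\ell|B|/32+2n$ edges. Rewirings occur at rate $2\alpha D$, so (1) also gives $\alpha\int_ID\ge\ell n/4$. In both variants a vertex $z$ receives edges at rate at least $\alpha(D-k_z)/n$. Hence
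$$\operatorname{rec}(B)\ge(1/8-o(1))\ell|B|-2n.$$
The net gain of $B$ is at most $M|B|=\ell|B|/\Lambda$. It follows that $|B|\le Cn/\ell$, which proves (3).

**Step 2: active vertices shed their old edges.** For now fix a deterministic set $H$, and stop if a vertex outside it has degree above $M$. Group the not yet rewired edges of $O$ into *bundles* of edge-ends:

- for each $z\in H$, the far ends of the edges from $z$ to $H^c$ form a bundle;
- for each edge inside $H^c$, its two ends form a bundle.

A nonempty bundle with $r$ ends, $a$ of them at vertices of opinion 1, has *value* $a(r-a)/r$. Let $Y$ be the total value. The value of a bundle is at most its number of discordant edges. Each discordant edge is rewired at rate $2\alpha$, and $|O|\le m$. So (1) gives
$$\alpha\int_IY\le m+2n.\tag{4}$$

Suppose $w\notin H$ holds $\mu$ ends of a bundle and disagrees with $j$ of its ends. Flipping $w$ changes the value by
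$$\frac{\mu(r-\mu)}r-\frac{2\mu j}r.$$
Sum these two terms separately over bundles, and write the change in $Y$ as $P_w-Q_w$. Then $0\le P_w\le M$, $0\le Q_w\le2M$ and $\sum_wQ_w=4Y$.

We have $0\le Y\le m$, and removing an edge of $O$ changes $Y$ by at most 1. Hence $\sum_{\rm flips}P_w\le\sum_{\rm flips}Q_w+2m$. The compensator of the last sum is at most $4qM\int_IY$. Applying (1) with $s=n$ to both sums, and then (4), we obtain
$$\alpha\int_I\sum_{w\notin H}k_wP_w\le12M(m+2n)+\frac\alpha q(12Mn+4m)\le CMm.\tag{5}$$
The last step uses $1/q\le d\le M$. By a union bound, (5) holds for every $H$, including the random set of Step 1.

Call $z\in H$ *exceptional* if at some time in $I$ a single vertex $w(z)$ holds more than half of its bundle. Consider a survivor inside $H^c$, or one joining $H^c$ to a non-exceptional vertex. Throughout $I$ it contributes at least $1/2$ to $P_w$ at an endpoint $w\notin H$. It therefore contributes at least $\ell/32$ to the left side of (5). So there are at most $Cm/\Lambda$ such survivors.

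For exceptional $z$, the number of survivors from $z$ to $H^c$ is at most twice the number of edges of $O$ between $z$ and $w(z)$. Let $H'$ consist of $H$ and the vertices $w(z)$, so that $|H'|\le2|H|$. The survivors not yet counted number at most twice the number of edges of $O$ inside $H'$.

**Step 3: few edges were created inside $H'$.** Take $s=n/\Lambda$, which permits a union bound over all $B$ with $|B|\le Cn/\Lambda^3$. Consider the at most $\ell n$ rewirings preceding $I$. By (1) and (2), the number of them that create an edge inside $B$ is at most
$$C\frac{|B|}n\,(m+\ell|B|+s)+2s\le Cm/\Lambda.$$
Chernoff's bound gives the same estimate for initial edges inside $B$. Every edge of $O$ is of one of these two kinds. ∎

**Proposition 6.** For each $\gamma\in(0,1)$ there is $\beta(\gamma)>0$, depending only on $\gamma$ and $\varepsilon$, such that w.o.p. the following hold at all times before $\zeta_\varepsilon$.

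- **(R1)** Every set $B$ with $|B|\le\beta(\gamma)n$ has $\operatorname{vol}(B)\le\gamma m$.
- **(R2)** One can delete at most $\gamma m$ edges so that every such $B$ spans at most $(\gamma d+8)|B|+2\log^2n$ of the remaining edges.

*Proof.* Choose $A$ so that at most $\gamma m/10$ edges have age at least $Am$ at any time before $\zeta_\varepsilon$.

(R1). Suppose $|B|\le\beta n$ and $\operatorname{vol}(B)>\gamma m$. Look back over $\lceil40/\gamma\rceil$ blocks of $Am$ rewirings. For small $\beta$, (2) shows that $B$ receives at most $\gamma m/10$ edges during this time. So its volume was at least $0.9\gamma m$ throughout. If the blocks reach back to time 0, this contradicts Chernoff's bound for the initial graph.

Otherwise, at the end of each block at least $0.45\gamma m$ edges meet $B$. At least $0.35\gamma m$ of them were created in that block, and at least $0.25\gamma m$ of those had their root in $B$. Thus $\operatorname{root}(B)\ge10m$ over all the blocks, contradicting (2).

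(R2). Delete the edges of age at least $Am$. Among the last $Am$ rewirings, also delete the edges created after their root had already served $Md$ times as a root, where $M$ is a large constant. At most $An/M$ roots are affected. By (R1) and (2), this deletes at most $\gamma m/2$ further edges if $M$ is large.

Fix $B$ of size $b\le\beta n$. The initial edges inside $B$, and the retained new edges inside $B$, are each dominated in number by a binomial variable with mean at most $\mu=2Mdb^2/(\varepsilon n)$. Put $x=(\gamma d/2+4)b+\log^2n$. For small $\beta$ we have $e\mu/x\le(b/en)^{1/2}$. So each variable exceeds $x$ with probability at most
$$(e\mu/x)^x\le(b/en)^{2b}e^{-\frac12\log^2n}.$$
Sum over the at most $(en/b)^b$ sets of each size $b$. ∎

A state is *regular* if it satisfies (R1) and (R2) for the finitely many values of $\gamma$ used in the argument at hand. These values never depend on $n$ or on the state.

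## 4. The slow phase: proof of Theorem 2(2)

Define the following constants, which depend only on $\varepsilon$:
$$M=\frac1{\beta(1/10)},\qquad a=\min\Big(\frac1{2M},\frac\varepsilon8\Big),\qquad\kappa=\frac{a\varepsilon}{800},\qquad T=\Big(\frac4{\kappa\varepsilon}\Big)^2.$$
Call the graph *expanding* if at least $\kappa m$ edges leave every set $B$ with $an\le|B|\le(1-a)n$.

**Lemma 7.** Let $\nu$ be large in terms of $\varepsilon$. Start from a regular, expanding state with $N_*>\varepsilon n$. Then w.o.p. $D\ge\varepsilon m/8$ at time $t=T/\nu$.

*Proof.* Let $L_s$ be the graph Laplacian at time $s$. Put
$$P_s=e^{-q(t-s)L_0},\qquad h_s=P_s\sigma(s).$$
The matrix $P_s$ is symmetric and stochastic. Since $qt=T/d$, the spectral theorem gives $\langle h_0,L_0h_0\rangle\le m/T$. By Cauchy–Schwarz,
$$\sum_{\text{edges }xy}|h_0(x)-h_0(y)|\le m/\sqrt T.$$

The left side is the integral over $v$ of the number of edges leaving $\{h_0>v\}$. By expansion, all but $2an$ values of $h_0$ therefore lie in an interval of length at most $1/(\kappa\sqrt T)=\varepsilon/4$. The mean of $h_0$ lies in $(\varepsilon,1-\varepsilon)$, so this interval is contained in $[\varepsilon/2,1-\varepsilon/2]$.

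Delete edges as in (R2), with $\gamma=\varepsilon/(1000T)$. Then delete the edges at vertices of degree above $Md$; by (R1) there are at most $m/10$ of them. Finally delete the edges on pairs whose remaining multiplicity is at least $\mu=4(\gamma d+8)$. Applying (R2) to the endpoints of up to $\beta(\gamma)n/2$ such pairs shows that they carry at most $4\log^2n$ edges in all.

Let $A$ be the adjacency matrix of what is left, and set $Y_s=\langle h_s,A(1-h_s)\rangle$. By (R1), at least $m/2$ edges of $A$ have $h_0\in[\varepsilon/2,1-\varepsilon/2]$ at both ends. Hence $Y_0\ge\varepsilon m/4$. Also $Y_t\le D_t+R$, where $R$ is the number of rewirings by time $t$. W.o.p. $R\le4mt$.

Put $g_s=P_sA(1-2h_s)$, so that $\|g_s\|_\infty\le Md$. A flip at $z$ adds $(1-2\sigma_z)P_s(\cdot,z)$ to $h_s$, and $(1-2\sigma_z)k_z=-(L_s\sigma)_z$. So the drift of $Y$ is
$$q\langle(L_0-L_s)\sigma,g_s\rangle-q\sum_zk_z(P_sAP_s)_{zz}\ \ge\ -q(4MdR+2m\mu).$$
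Its integral over $[0,t]$ is at least $-m(16MT^2/\nu+8T\gamma+64T/d)$.

The jumps of $Y$ are $O(d)$ and occur at rate at most $2qm$. By Lemma 4, its martingale part is $o(m)$ w.o.p. Since $d\ge\nu$, the lemma follows for large $\nu$. ∎

Let $\zeta'$ be the first time at which the graph is not expanding. By Proposition 6, Lemma 7 and Fubini's theorem, w.o.p. $D\ge\varepsilon m/8$ up to time $\zeta'\wedge\zeta_\varepsilon\wedge n^5$, outside a set of times of measure at most $T/\nu+o(1)$.

Fix $B$ with $an\le|B|\le(1-a)n$, and let $X$ count the edges leaving $B$. A discordant edge inside $B$ has an endpoint of each opinion. In either variant it is therefore rewired into $B^c$ at rate at least $\alpha a$. The same holds with $B$ and $B^c$ exchanged. So $X$ increases at rate at least $\alpha a(D-X)$, and it decreases at rate at most $2\alpha X$.

When $X\le2\kappa m$ and $D\ge\varepsilon m/8$, the first rate is at least twelve times the second. Apply (1) with $s=n$, for all $B$ and all starting steps. Over any interval up to $\zeta'\wedge\zeta_\varepsilon\wedge n^5$ on which $X\le2\kappa m$, the net decrease of $X$ is then at most $4n+4mT/\nu$. For large $\nu$ this is less than $\kappa m-1$.

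Initially $X\ge2\kappa m$ for all such $B$, by Chernoff's bound and because $d$ is large. So w.o.p. the graph stays expanding until $\zeta_\varepsilon$. An expanding state with $N_*>\varepsilon n$ has discordant edges, so absorption cannot precede $\zeta_\varepsilon$.

The claim about $\tau$ follows because $N_1$ is a simple random walk that moves with probability $q$ at each step. ∎

## 5. Rewire-to-same: proof of Theorem 1

Fix $\varepsilon\in(0,u/2)$ and put $\eta=10/\sqrt\nu$. The hypothesis of Theorem 1 gives
$$\alpha\ge400\eta,\qquad\eta^2\nu=100.\tag{6}$$

**Proposition 8.** Let $\theta>0$ be sufficiently small in terms of $\varepsilon$ and $\nu$, and put $K=\lfloor\theta m\rfloor$. Uniformly over regular starting states with $N_*\ge2\varepsilon n$, w.o.p. the event $\mathcal A=\{K\le\tau<2K\}$ does not occur.

We show that $\mathcal A$ is incompatible with a finite list of estimates, each of which holds w.o.p. Constants $c,C$ may now depend on $\varepsilon,\nu,\theta$.

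Stop the process at step $2K$ if it gets that far. On $\mathcal A$, time runs to infinity. By Lemma 4, a count of steps with bounded nonnegative weights equals its compensator up to $o(m)$. For counts of $O(n)$ events, such as flips, the error is $o(n)$. We use these facts repeatedly.

### 5.1 Hidden edges

Let $V_i$ be the set of vertices with starting opinion $i$, and let $\deg_0$ and $\operatorname{vol}_0$ refer to the starting graph. A vertex is *touched* once it has flipped. Let $S$ be the final set of touched vertices.

W.o.p. there are at most $2\theta\nu n$ flips, and we also stop the process if this number is exceeded. Assume $2\theta\nu\le\varepsilon/4$. Then each $V_i$ always has at least $\frac74\varepsilon n$ untouched vertices, and each target is untouched with conditional probability at least $3/4$.

If absorption occurs within $2K$ steps, then every initially discordant edge is rewired or meets $S$. Hence in that case
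$$D_0\le2K+\operatorname{vol}_0(S).\tag{7}$$
By (R1), the right side is an arbitrarily small fraction of $m$ when $\theta$ is small.

An edge rewired to an untouched target in $V_i$ is *hidden, of class $i$*. It stays hidden until it rings or its target is touched. While hidden, it is discordant exactly when its root has opinion $1-i$. So the identity of its target has no effect on the rest of the dynamics, and we may defer choosing it:

> Given the history with the targets of the currently hidden edges erased, those targets are independent. Each is uniform on the untouched vertices of its class, other than its root.

In particular, when a vertex is touched, each other hidden edge turns out to end there with probability at most $1/(\varepsilon n)$, independently. There are at most $\varepsilon n/4$ touches. Lemma 4 therefore gives:

**(H)** Give each hidden edge, at its creation, a weight in $[0,1]$ that does not depend on the hidden targets. The edges that stop being hidden without ringing carry at most a quarter of the total weight, plus $o(m)$.

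### 5.2 Many hidden edges ring

**Lemma 9.** There is $\delta>0$ such that, w.o.p. on $\mathcal A$, at least $\delta m$ hidden edges of each class ring.

*Proof.* By symmetry, suppose that fewer than $\delta m$ hidden edges of class 0 ring. We choose $\delta$ last. By (R1) and (2):

**(S)** For each $\xi>0$ there is $c>0$ such that every set of at most $cn$ vertices supplies the root of at most $\xi m$ rewirings.

**Step 1: permanent edges.** Fix $\xi\in(0,\theta]$. A root has opinion 0 with probability $1/2$. So the first $\lfloor\xi m\rfloor$ steps create at least $(3/8-o(1))\alpha\xi m$ hidden edges of class 0. By (H), if $\delta<\alpha\xi/40$, at least $\alpha\xi m/4$ of them stay hidden forever. Call these *permanent*. On $\mathcal A$, their roots have final opinion 0.

**Step 2: $|S\cap V_0|\ge c_1n$.** Let $B$ consist of $S\cap V_0$ and the vertices of $V_1$ with final opinion 0. Since $N_1$ changes by $o(n)$, we have $|B|\le2|S\cap V_0|+o(n)$.

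The root of a permanent edge either lies in $B$ or is an untouched vertex of $V_0$. Comparing the rates of flips and root events shows that untouched vertices of $V_0$ serve as roots $(\alpha/q)|S\cap V_0|+o(m)$ times. If $|S\cap V_0|<c_1n$ for a small enough constant $c_1>0$, then (S) contradicts Step 1 with $\xi=\theta$.

**Step 3: many vertices have many edges when first touched.** Take $\xi=\min(\theta,c_1/(2\nu))$. At least $c_1n/2$ vertices of $V_0$ are touched after the first $\lfloor\xi m\rfloor$ steps. When such a vertex $x$ is touched, Step 1 and (S) provide at least $\alpha\xi m/5$ hidden edges of class 0 not rooted at $x$.

The number of hidden edges found to end at $x$ is thus binomial with mean at least $\alpha\xi d/10$. With probability bounded below, it is at least $r=\max(12,\alpha\xi d/20)$. So at least $c_2n$ vertices of $V_0$ have $r$ such incoming edges at their first flip. The constant $c_2>0$ does not depend on $\delta$.

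Let $M$ be large. A vertex is *light* while it has received at most $Md$ edges, provided also that $\deg_0\le Md$. W.o.p. at most $e^{-M}n$ vertices receive more than $Md-1$ edges. Indeed, for a fixed set of size $b=\lceil e^{-M}n\rceil$, the probability that all its vertices do so is at most $(2e/M)^{Mdb/2}$. There are at most $e^{(M+1)b}$ such sets.

Hence all but $2n/M$ vertices are always light. By (S), for large $M$, at least $c_2n/2$ of the vertices found above are light and have at least $r/2$ incoming edges with light roots. For at least $r/4\ge3$ of these edges, the roots have a common opinion at the moment of the flip.

**Step 4: a chain of local patterns.** A *star* is a light vertex $w$ with an ordered list of distinct edges from $w$ to light vertices. Its type records the opinion of $w$ and a property of each edge: discordant (D), concordant (C), or hidden of class 0 with root $w$ (H). Consider the following types.

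| Type | Opinion of $w$ | Edges | Transition to the next type |
|---|---|---|---|
| 1 | 1 | D, D, D | $w$ rewires the first edge |
| 2 | 1 | C, D, D | $w$ rewires the second edge |
| 3 | 1 | C, C, D | $w$ flips through the last edge, which is dropped from the list |
| 4 | 0 | D, D | $w$ rewires the first edge |
| 5 | 0 | H, D | $w$ flips through the last edge, which is dropped from the list |
| 6 | 1 | H | the hidden edge rings |

Let $r_i$ be the number of edges in type $i$. Let $s_ind^{r_i}$ be the number of stars of type $i$ that are initially present or later created, counted with repetition. Let $I_ind^{r_i}$ be the time integral of the number present. The constants below do not depend on $M$ or $\delta$.

Each vertex from the end of Step 3 is the centre of $cd^3$ stars of type 1 just after its first flip, or of $cd^2$ stars of type 4 just before it. Thus
$$s_1+s_4\ge c.\tag{8}$$

Each rewiring in the table occurs, with a target that is untouched and remains light, at rate at least $\alpha/2$. Each flip in the table occurs at rate $q=\nu/d$ and shortens the list by one. A single step affects at most $C(Md)^{r_i}$ stars of type $i$. So (1), with $s=\log^2n$, gives
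$$s_{i+1}\ge cI_i-o(1)\quad(i\le5),\qquad I_6\le\delta+o(1).$$

On $\mathcal A$ every star is eventually destroyed, since each type contains a discordant edge. A star is destroyed by a ring or a flip at rate at most $CM$. The vertices that cease to be light destroy at most $Ce^{-M}n(Md)^{r_i}$ further stars. Hence
$$s_i\le CMI_i+CM^3e^{-M}+o(1).$$

Together these inequalities give $s_1+s_4\le CM^6\delta+CM^8e^{-M}+o(1)$. Taking $M$ large and then $\delta$ small contradicts (8). ∎

### 5.3 A weight function

By (7), we may assume $D_0\le\eta m$. Call an edge of the starting graph *good* if it is initially concordant and is retained in (R2) with $\gamma=\eta^2$. There are at least $(1-2\eta)m$ good edges. Put
$$\Delta_x=\deg_0(x)+\eta d.$$
Sums over good edges count multiplicity.

**Lemma 10.** There is a function $\psi$ from the vertices to $[0,1]$, equal to 1 on at least $\beta(\eta)n$ vertices, such that for every $x$,
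$$\sum_{\text{good }xy}c_{xy}\ge(1-4\eta)\Delta_x\psi_x,\qquad\text{where }c_{xy}=\min(\psi_y,2\psi_x).\tag{9}$$

*Proof.* For $a\in(0,1)$ and $\psi\in[a,1]^n$, let
$$f_x(\psi)=\sum_{\text{good }xy}\min(\psi_y/\psi_x,2)-(1-4\eta)\Delta_x.$$
By Brouwer's theorem, the map sending $\psi$ to the coordinatewise projection of $\psi+f(\psi)$ onto $[a,1]$ has a fixed point. There, $f_x\ge0$ if $\psi_x>a$, and $f_x\le0$ if $\psi_x<1$.

Since $\min(v,2)+\min(1/v,2)\ge2$ for all $v>0$,
$$\sum_xf_x\ge2(1-2\eta)m-2(1-4\eta)(1+\eta)m\ge2\eta m.$$
Where $\psi_x=1$ we have $f_x\le\deg_0(x)$. So $\{\psi=1\}$ has volume at least $2\eta m$, and by (R1) it has more than $\beta(\eta)n$ vertices. Now let $a\to0$ along a convergent subsequence. Inequality (9) is trivial where the limit vanishes, and passes to the limit elsewhere. ∎

The *weight* of a vertex set is the sum of $\psi$ over it. Let $\Psi$ be the weight of $S$. Let $Z$ be the sum of $\psi(\text{target})$ over all rings of hidden edges, and let $\Psi_0$ be the weight of the targets that flip at such rings. Each such ring flips the target with probability $q/2$, so
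$$\Psi_0=qZ/2+o(n).\tag{10}$$

For small $\theta$, one of the sets $V_i$ always contains at least $\beta(\eta)n/4$ untouched vertices with $\psi=1$. Lemma 9 and the uniformity of hidden targets then give $Z\ge cm$. Therefore, on $\mathcal A$,
$$\Psi\ge\Psi_0\ge cn.\tag{11}$$

### 5.4 First flips form a supercritical epidemic

We now show that $\Psi=o(n)$ on $\mathcal A$, contradicting (11).

A vertex is *spoiled* once it has received more than $\eta d$ edges. Until then, $k_x\le\Delta_x$. We give each touched vertex $x$ at most two *infectious periods*, as follows.

- The first period begins at the first flip of $x$.
- A period *ends* when $x$ flips, or when an auxiliary clock of rate $q(\Delta_x-k_x)$ goes off. So it ends at rate exactly $q\Delta_x$.
- If the auxiliary clock ends the first period, the second begins at once. If a flip ends it, the second begins at the next flip of $x$, if there is one.
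- Once $x$ is spoiled, any current period is aborted and no new one begins. An aborted period does not count as ending.

The auxiliary clocks do not affect the process, and they keep running after absorption. During a period, $x$ holds the opinion opposite to its starting one. Let $\mathcal P(t)$ be the set of vertices in a period at time $t$.

Let $\Psi_2$ be the weight of the vertices that begin a second period, and $\Psi_*$ the weight of the spoiled vertices in $S$. The quantity
$$\Pi=\int\sum_{x\in\mathcal P(t)}q\Delta_x\psi_x\,dt$$
is the compensator of the weighted number of period endings. Hence
$$\Psi+\Psi_2-\Psi_*-o(n)\le\Pi\le2\Psi+o(n).\tag{12}$$

**Step 1: few vertices are spoiled.** Count the edges received by vertices $x\in S$, each with weight $\psi_x$. Those that ring while hidden contribute at most $Z$. Those discovered when $x$ is touched contribute at most $2K\Psi/(\varepsilon n)+o(m)$. The same bound holds for those received after $x$ is touched. Thus
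$$\eta d\,\Psi_*\le Z+2\theta d\,\Psi/\varepsilon+o(m).$$
Take $\theta\le\varepsilon\eta^2/4$. Using (10) and $\eta\nu\ge4$, we get
$$2\Psi_*\le\Psi_0+\eta\Psi+o(n).\tag{13}$$

**Step 2: second periods are common.** Put $J=\lceil1/q\rceil$. The *tokens* of $x$ are the first $J$ hidden edges created with root $x$ during its first period. Let $j_x(t)$ be the number created by time $t$, and set $\Theta=\sum_x\psi_xj_x(\infty)/J$.

The part of $\Pi$ coming from first periods is at least $\Psi-\Psi_*-o(n)$. Split its rate $q\Delta_x$ into three terms.

- The term $q(\Delta_x-k_x)$ contributes at most $\Psi_2+o(n)$, since the auxiliary clock starts a second period.
- The term $qk_x\mathbf 1\{j_x=J\}$ contributes at most $\Theta+o(n)$, since it counts first periods that end with $J$ tokens.
- The term $qk_x\mathbf 1\{j_x<J\}$ contributes at most $(2qJ/\alpha)\Theta+o(n)$, since tokens are then created at rate at least $\alpha k_x/2$.

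As $qJ\le2$, this gives
$$\Psi-\Psi_*\le\Psi_2+5\Theta/\alpha+o(n).\tag{14}$$

Next we bound $\Theta$. Vertices that are spoiled or have a second period contribute at most $\Psi_*+\Psi_2$. Every other touched vertex flips back and never flips again. Its tokens are then discordant for as long as they stay hidden. So on $\mathcal A$ they must all stop being hidden.

By (H), tokens that stop being hidden without ringing contribute at most $\Theta/4+o(n)$. Now consider a hidden token that rings while its root is unspoiled and waiting for a second period. With probability $q/2$, the ring starts that period. So the weighted number of such rings is at most $2\Psi_2/q+o(m)$, and they contribute at most $2\Psi_2+o(n)$ to $\Theta$.

Altogether $\Theta\le4\Psi_2+2\Psi_*+o(n)$. Substituting in (14),
$$\Psi_2\ge\alpha\Psi/21-\Psi_*-o(n).\tag{15}$$

**Step 3: few transmissions are blocked.** For $x\in\mathcal P(t)$, call a good edge $xy$ *blocked* if it has been rewired or $y$ is touched. Along an unblocked good edge, $y$ makes its first flip at rate $q$. These flips are distinct from those counted in $\Psi_0$.

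Let $b_x(t)$ be the sum of $c_{xy}$ over the blocked good edges at $x$. Since $\psi_y\ge c_{xy}$, inequality (9) gives
$$\Psi\ge\Psi_0+(1-4\eta)\Pi-\Gamma-o(n),\qquad\text{where }\Gamma=\int\sum_{x\in\mathcal P(t)}qb_x\,dt.\tag{16}$$

The quantity $\Gamma$ is the compensator of the sum of $b_x/\Delta_x\in[0,2]$ over period endings. Let $b_x^*$ be the value of $b_x$ at the last such ending for $x$, or 0 if there is none. Since $b_x$ is nondecreasing and $\Delta_x\ge\eta d$,
$$\Gamma\le\frac2{\eta d}\sum_xb_x^*+o(n).$$

An edge $xy$ counted in $b_x^*$ either has both ends in $S$, or was rewired while $y$ was untouched. In the second case it was discordant, so $x$ differed from its starting opinion. Before the last ending for $x$, this happens only during its periods.

For edges of the first kind, apply (R2) to the sets $S\cap\{\psi>v\}$ and integrate over $v\in[0,1]$. This is permitted for small $\theta$, and gives
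$$\sum_{\text{good }xy\subseteq S}(c_{xy}+c_{yx})\le4\sum_{\text{good }xy\subseteq S}\min(\psi_x,\psi_y)\le4(\eta^2d+8)\Psi+8\log^2n.$$

For the second kind, each edge is rewired at rate at most 2, and $c_{xy}\le2\psi_x$. So their total is at most $4\Pi/q+o(m)\le8\Psi/q+o(m)$. By (6) and $d\ge\nu$,
$$\Gamma\le\Big(8\eta+\frac{64}{\eta d}+\frac{16}{\eta\nu}\Big)\Psi+o(n)\le9\eta\Psi+o(n).\tag{17}$$

**Step 4: conclusion.** Insert (12) and (17) into (16), and then use (15) and (13):
$$\begin{aligned}
o(n)&\ge\Psi_0+\Psi_2-\Psi_*-17\eta\Psi\\
&\ge\Psi_0-2\Psi_*+(\alpha/21-17\eta)\Psi-o(n)\\
&\ge(\alpha/21-18\eta)\Psi-o(n).
\end{aligned}$$
By (6), $\alpha/21-18\eta\ge\eta$. Hence $\Psi=o(n)$, contradicting (11). This proves Proposition 8. ∎

### 5.5 Proof of Theorem 1

Initially $D=(2u(1-u)+o(1))m$ whp. So for small $\theta$, (7) shows that $\tau\ge2K$ whp.

Suppose that absorption precedes $\zeta_{2\varepsilon}$. Then for $j=\tau-K$, the state at step $j$ has $N_*\ge2\varepsilon n$, and exactly $K$ further steps occur. By Proposition 6, w.o.p. all states before $\zeta_{2\varepsilon}$ are regular. Apply Proposition 8 and the Markov property at each deterministic $j\le n^4$, and take a union bound. We conclude that whp $N_*$ falls to $2\varepsilon n$ before absorption.

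Condition (6) does not involve $\varepsilon$, so this holds for **every** small $\varepsilon>0$. Since $N_1$ is a martingale, it follows that $\limsup\mathbb E\rho\le2\varepsilon$ for every such $\varepsilon$. Thus $\rho\to0$ in probability.

Finally, extend the values of $N_1$ at flips to an infinite simple random walk. Whp the total number of flips lies between its exit times from $(2\varepsilon n,(1-2\varepsilon)n)$ and from $(0,n)$. The numbers of steps between flips are independent geometric variables with mean $1/q$. Donsker's theorem and the law of large numbers, followed by $\varepsilon\to0$, give the remaining assertions. ∎

## 6. The complementary results

### Proof of Theorem 2(1)

Assume $\nu<1/2$, so that $\alpha\ge1/2$. Consider the first $J=\lceil20m/u\rceil$ steps. Whp they contain $O(n)$ flips, so $N_*/n=u+o(1)$ throughout. It suffices to show that $\tau\le J$ whp.

No rewiring increases $D$. With conditional probability at least $u/5$, a step is a rewiring that decreases $D$. If $\tau>J$, then whp there are at least $3m$ such steps, so flips must increase $D$ by at least $2m$ in total. A flip of $x$ increases $D$ by at most $\deg(x)$.

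Let $r_x$ be the number of edges that $x$ receives. As in [5], generate targets by rejection sampling from an i.i.d. uniform sequence of vertices. Whp at most $5J/u$ terms are used. Standard binomial and second moment estimates then give, whp,
$$\sum_x(\deg_0(x)+r_x)^2\le C(u)d^2n,\qquad\max_x(\deg_0(x)+r_x)\le C(u)(d+\log n).$$

The sum, over all losses, of the degree of the losing vertex is at most the first of these quantities. The compensator of $\sum_{\rm flips}\deg(x)$ is $q/\alpha$ times the compensator of that sum. So (1) gives
$$\sum_{\rm flips}\deg(x)\le C'(u)\nu m+o(m).$$
For small $\nu$ this is less than $2m$, so $\tau\le J$ whp. ∎

### Proof of Theorem 3

We use the idea from [5] of counting flips that are not undone. Let $M=100/\alpha$ and $J=\lceil Mm\rceil$. We claim that there is $\delta>0$ such that, from any state with $N_1\le\delta n$, absorption occurs within $J$ steps with probability at least $1/2$.

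Suppose that this probability is less than $1/2$. Then the expected number of flips from 0 to 1 in the next $J$ steps is at least $qJ/4$.

Consider $\sum_x(\deg(x)-\lfloor Md\rfloor)_+$. It starts at most at $2m$, and increases only when the target is one of the at most $2n/M$ vertices of degree at least $\lfloor Md\rfloor$. So the expected number of losses at degree above $Md$ is at most $2m+3J/M$. The expected number of flips at such degrees is therefore at most $(q/\alpha)(2m+3J/M)\le qJ/20$. This leaves, in expectation, at least $qJ/5\ge\nu n$ flips from 0 to 1 at degree at most $Md$.

After such a flip of $x$, let $F$ be the event that $x$ has not flipped again, and let $L$ count its subsequent losses. Since $x$ flips at rate $qk_x$ and loses edges at rate $\alpha k_x$, the process $\mathbf 1_F\,\alpha^{-L}$ is a martingale. At the end of the $J$ steps, $L$ is dominated by $Md+\operatorname{Bin}(J,1/(n-1))$. By Cauchy–Schwarz,
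$$\mathbb P(F)\ge\frac1{\mathbb E\,\alpha^{-2L}}\ge\alpha^{2Md}\exp\Big(-\frac{(\alpha^{-2}-1)J}{n-1}\Big)\ge c>0.$$
The last bound holds because $qd$ is bounded and $\alpha$ is bounded below.

Hence the expected value of $N_1$ at the end is at least $c\nu n$. As $N_1$ is a martingale, this is impossible for $\delta<c\nu$. The claim follows, and by symmetry it also holds with the opinions exchanged.

Take $\delta<u$, and suppose $N_*$ falls to $\delta n/2$. In the next $J\log n$ steps there are whp $O(n\log n)$ flips, so $N_*$ changes by $o(n)$. By the claim, whp the process is absorbed during these steps. Thus $\rho\ge\delta/3$ whp. ∎
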